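\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\alg}{\operatorname{ALG}}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\pack}{\operatorname{Pack}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\down}[1]{\lfloor #1 \rfloor_{\G}}

\begin{document}

\title{$\eps$-approximate minimum-entropy couplings\\ by guessing and packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A minimum-entropy coupling of $m \ge 2$ distributions on $n$ states is a joint distribution of least entropy among those that have them as marginals. Finding one is strongly NP-hard. Compton \cite{compton2025} showed how to attain $H(\alg) \le H(\opt)+\eps$ in time $n^{\poly(1/\eps)\cdot\exp(O(m))}$, using a dynamic program with a delicate charging analysis. Wang \cite{wang2026} later handled general $m$ by rounding a configuration linear program.

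We give a short and elementary proof of Compton's theorem, with the better running time $(mn/\eps)^{O(\log^2(1/\eps)/\eps)}$. The algorithm tries every multiset of probability masses on an explicit polynomial-size list, and packs it into each marginal separately.
\end{abstract}

\section{Introduction}

Let $p_1,\dots,p_m$ be $m \ge 2$ probability distributions, each on $n \ge 2$ states. A \emph{coupling} is a joint distribution with these marginals, and the minimum-entropy coupling problem asks for a coupling $\opt$ of least Shannon entropy. The problem is strongly NP-hard already for $m=2$ \cite{kovacevic2015}, so one looks for efficient algorithms that come within a small additive error of $H(\opt)$.

\subsection{Related applications}

The value $H(\opt)$ is the least entropy of a random seed from which each $p_i$ can be generated by a deterministic map. In this form it is used to choose between causal directions in entropic causal inference \cite{kocaoglu2017}. For $m=2$, an optimal coupling carries the most information between two variables with prescribed laws, which is useful in steganography \cite{dewitt2022} and in communicating through an agent's actions \cite{sokota2022}. Further applications are surveyed in \cite{cicalese2019,li2021,compton2025}.

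\subsection{Prior algorithmic guarantees}

Early algorithms had constant additive error. Cicalese, Gargano, and Vaccaro \cite{cicalese2019} obtained error $\lceil \log m \rceil$, and Li \cite{li2021} obtained $2-2^{2-m}$. The greedy algorithm of Kocaoglu, Dimakis, Vishwanath, and Hassibi \cite{kocaoglu2017} was analyzed in a sequence of works \cite{rossi2019,compton2022,compton2023}, ending with errors of about $0.53$ for $m=2$ and $1.22$ for general $m$.

Compton \cite{compton2025} gave the first polynomial-time approximation scheme (PTAS), for constant $m$. Its dynamic program tracks all $m$ marginals at once and may split their states in half. The analysis follows an optimal coupling through the run of the program. It sorts coupling states into four types, charges each split to later operations, and bounds the leftover mass through a tree of modifications.

Wang \cite{wang2026} recently gave a scheme for general $m$ with running time $2^{\widetilde O(1/\eps^2)}$ times a fixed polynomial in the input length, and also treated R\'enyi entropy and other concave costs. That algorithm enumerates the large masses of the coupling and solves a configuration linear program for the small ones. It then rounds the solution in each marginal by an integral flow, reconciles the marginals by a common deletion rule, and repairs the losses greedily.

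\subsection{Our result}

\begin{theorem}\label{thm:main}
For every $0<\eps<1/2$, there is a deterministic algorithm that runs in time $(mn/\eps)^{O(\log^2(1/\eps)/\eps)}$ and outputs a coupling $\alg$ with $H(\alg) \le H(\opt)+\eps$.
\end{theorem}

Since $n \ge 2$, we have $mn/\eps \le n^{1+\log m+\log(1/\eps)}$. The main theorem of \cite{compton2025} follows at once.

\begin{corollary}
For every $0<\eps<1/2$, a coupling with $H(\alg) \le H(\opt)+\eps$ can be found in time $n^{O(m^7 \cdot 2^{6m}\cdot \log^4(1/\eps)/\eps^2)}$.
\end{corollary}

Theorem~\ref{thm:main} is also a PTAS for general $m$. That conclusion is due to Wang, whose running time is better than ours for fixed $\eps$. Our contribution is the proof, which is self-contained and uses no charging argument, linear programming algorithm, or rounding of fractional solutions. It rests on two observations. First, the \emph{whole} multiset of masses can be guessed, so the marginals never need to be reconciled. Second, a slack condition that costs almost no entropy makes \emph{exact} packing tractable.

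Several ingredients are borrowed. Cutting masses into points of a floating-point grid, and tracking a sliding window of sizes, come from \cite{compton2025}. Viewing a coupling as one multiset packed into every marginal is standard \cite{li2021,wang2026}. Our slack comes from a variant of Li's geometric splitting \cite{li2021}. Wang \cite{wang2026} also halves surplus masses to shorten an enumeration, there for the large masses only. The way we count guesses is that of Chekuri and Khanna \cite{chekuri2005} for multiple knapsack. Our packing routine is modeled on the layered graph of Hochbaum and Shmoys \cite{hochbaum1988}, whose algorithm overfills bins slightly.

Section~\ref{sec:algo} describes the algorithm, Section~\ref{sec:analysis} bounds its error, and Section~\ref{sec:discuss} mentions an open question.

\subsection{Preliminaries}

Logarithms are in base $2$, and $\phi(x)=x\log(1/x)$ with $\phi(0)=0$. For a multiset $Q$ of numbers in $(0,1]$, called \emph{items}, write $H(Q)=\sum_{x\in Q}\phi(x)$ and $\mass(Q)=\sum_{x\in Q}x$. Let $Q_{\ge t}$ consist of the items of size at least $t$. Splitting an item $y$ into $\theta y$ and $(1-\theta)y$ raises $H$ by exactly $y\,h(\theta)$, where
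\begin{equation}\label{eq:split}
0 \le h(\theta)=\phi(\theta)+\phi(1-\theta)\le \min\{1,\ \theta\log(e/\theta)\}.
\end{equation}
Merging or discarding items never raises $H$. As in \cite{compton2025}, inputs are rational and running times omit a factor polynomial in their bit length (see the appendix).

\section{$\eps$-approximate coupling algorithm}\label{sec:algo}

A \emph{packing} of $Q$ into a distribution $p$ assigns every item to a state, so that the items in state $j$ have mass at most $p(j)$. The masses of a coupling pack into every $p_i$. Conversely, $m$ packings of one multiset of mass $1$ define a coupling. So if we knew the masses of $\opt$, we would be left with $m$ independent packing problems.

There are two obstacles. There are too many multisets to try, and exact packing is NP-hard. The usual approximate packings do not suffice, because leaving an $\eps$ fraction of the mass uncoupled can cost about $\eps\log n$ bits. We will remove both obstacles by splitting the masses of $\opt$ a little further.

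\medskip
\textit{\underline{Parameters and grid.}} Let $K$ be the least power of two with $(2\log K+10)/K\le\eps/2$. Then $K\ge4$ and $K=O(\log(1/\eps)/\eps)$. Set
\[
L=2\lceil\log(2mnK)\rceil,\qquad \tau=2^{-L},\qquad \delta=\frac{1}{K^2L}.
\]
Both $2mnK$ and $L$ are at most $2^{L/2}$, so
\begin{equation}\label{eq:L}
2mnKL\le 2^L .
\end{equation}
All item sizes will lie in the following grid of $KL$ points:
\[
\G=\bigl\{(a/K)\,2^{-r} \;:\; a\in\{K,\dots,2K-1\},\ r\in\{1,\dots,L\}\bigr\}\subset[\tau,1).
\]
Three properties are immediate from the definition.
\begin{itemize}
\item[(G1)] For $y\in[\tau,1]$, the largest grid point not exceeding $y$, written $\down{y}$, is at least $(1-1/K)y$.
\item[(G2)] Exactly $K$ grid points are below $2\tau$. Half of any other grid point is a grid point.
\item[(G3)] An interval $(b/K,b]$ contains at most $K\log K$ grid points.
\end{itemize}

\medskip
\textit{\underline{Guessing the masses.}} We try only multisets in which each size occurs in batches of mass at least $\delta$.

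\begin{definition}
A \emph{candidate} is a multiset $Q$ of grid points with $\mass(Q)\le1$, in which the multiplicity of each $s\in\G$ is a multiple of $\lceil\delta/s\rceil$.
\end{definition}

\begin{claim}\label{claim:count}
The candidates can be listed in time $2^{O(KL\log K)}$.
\end{claim}
\begin{proof}
Write the multiplicity of $s$ as $a_s\lceil\delta/s\rceil$. These items have mass at least $a_s\delta$, so $\sum_s a_s\le 1/\delta=K^2L$. The number of such tuples $(a_s)_{s \in \G}$ of non-negative integers is $\binom{K^2L+KL}{KL}\le(e(K+1))^{KL}$.
\end{proof}

\textit{\underline{Packing one marginal.}} We will find a packing whenever one with the following slack exists.

\begin{definition}
A packing into $p$ is \emph{roomy} if, for every $t\in\G$ and every state $j$ with $p(j)\ge Kt$, the items of size at least $t$ in state $j$ have mass at most $p(j)-t$.
\end{definition}

Fix a candidate $Q$ and a distribution $p$, sorted so that $p(1)\le\dots\le p(n)$. Call a size $t$ \emph{large for $j$} if $t>p(j)/K$. Each $t$ is large for exactly the states $1,\dots,j(t)$, for some $j(t)\in\{0,\dots,n\}$.

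We build a graph with layers $0,\dots,n$. A vertex in layer $j$ will record which items large for $j$ have been used in the first $j$ states. Formally, it is a sub-multiset $S\subseteq Q$ with all sizes in $(p(j)/K,\,p(j)]$ (and $S=\emptyset$ if $j=0$) that satisfies
\begin{equation}\label{eq:room}
\mass(Q_{\ge t})-\mass(S_{\ge t})\le\sum_{k>j}\bigl(p(k)-t\bigr)
\qquad\text{for all $t\in\G$ with $j(t)=j$.}
\end{equation}
There is an edge from $S$ in layer $j-1$ to $S'$ in layer $j$ if $S'$ arises from $S$ by dropping the items that are not large for $j$, and then adding a multiset $C$ with $\mass(C)\le p(j)$.

The procedure $\pack(Q,p)$ searches for a path $S_0,\dots,S_n$ through the layers, and fails if there is none. Otherwise, let $C_j$ be the multiset added on the $j$th edge. The procedure first puts $C_j$ into state $j$, for every $j$. It then inserts the remaining items of $Q$ from largest to smallest, each into any state that has space for it.

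\begin{lemma}\label{lem:pack}
(a) If the graph has a path through all layers, then $\pack(Q,p)$ returns a packing of $Q$ into $p$. (b) If $Q$ has a roomy packing into $p$, then the graph has such a path.
\end{lemma}
\begin{proof}
(a) Fix $t\in\G$. No item of size at least $t$ is dropped on the first $j(t)$ edges, so
\begin{equation}\label{eq:kept}
(S_{j(t)})_{\ge t}=(C_1\uplus\dots\uplus C_{j(t)})_{\ge t}.
\end{equation}
For $k>j(t)$, the items of $C_k\subseteq S_k$ exceed $p(k)/K\ge t$. Hence $C_1,\dots,C_n$ together contain as many copies of $t$ as $S_{j(t)}\subseteq Q$ does, and the first phase uses only items that $Q$ has.

Now suppose an item of size $t$ is about to be inserted. Every item currently in a state $k>j(t)$ has size at least $t$, since it belongs to $C_k$ or was inserted earlier. These items and the new one are members of $Q_{\ge t}$ that the first phase did not put into states $1,\dots,j(t)$. By \eqref{eq:kept} and \eqref{eq:room}, their total mass is at most $\sum_{k>j(t)}(p(k)-t)$. This total is positive, so the sum is not empty, and some state $k>j(t)$ holds mass at most $p(k)-t$. The new item fits there.

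(b) Given a roomy packing, let $S_j$ consist of the items in states $1,\dots,j$ that are large for $j$. Their sizes are at most $p(j)$, because the states are sorted. We get $S_j$ from $S_{j-1}$ by dropping the items that are not large for $j$ and adding the large items of state $j$, as an edge requires. It remains to check \eqref{eq:room}. If $j(t)=j$, then every item of size at least $t$ in states $1,\dots,j$ belongs to $S_j$. So the left side of \eqref{eq:room} is the mass of the items of size at least $t$ in the states $k>j$. Each such state has $p(k)\ge Kt$, and therefore contributes at most $p(k)-t$.
\end{proof}

\textit{\underline{Constructing the coupling.}} Mass that a candidate leaves uncovered is coupled naively.

\begin{claim}\label{claim:complete}
Given packings of a candidate $Q$ into each of $p_1,\dots,p_m$, we can construct a coupling with entropy at most $H(Q)+\lambda\log(mn/\lambda)$, where $\lambda=1-\mass(Q)$ and the last term is $0$ if $\lambda=0$.
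\end{claim}
\begin{proof}
If an item is assigned to states $j_1,\dots,j_m$ by the $m$ packings, place its mass at $(j_1,\dots,j_m)$. Every $p_i$ now has total unused capacity $\lambda$. While capacity remains, pick an unfilled state of each $p_i$, and place the least of their unused capacities at the resulting tuple. Each step fills a state, so this adds at most $mn$ masses with total $\lambda$. By concavity of $\phi$, their entropy is at most $\lambda\log(mn/\lambda)$. Merging masses at the same tuple does not raise the entropy.
\end{proof}

\begin{algorithm}[H]
\caption{Guess and pack}\label{alg:main}
\begin{algorithmic}[1]
\For{each candidate $Q$}
\State Run $\pack(Q,p_i)$ for $i=1,\dots,m$.
\State If none fails, build a coupling by Claim~\ref{claim:complete} and compute its entropy to within $\eps/4$.
\EndFor
\State \Return the coupling whose computed entropy is least.
\end{algorithmic}
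\end{algorithm}

\textit{\underline{Running time.}} A candidate has at most $1/\tau=2^L$ items. By (G3), each layer of the graph has at most $(2^L+1)^{K\log K}$ vertices. With Claim~\ref{claim:count} and $mn\le2^L$, the total time is
\begin{equation}\label{eq:time}
2^{O(KL\log K)}=(mnK)^{O(K\log K)}=(mn/\eps)^{O(\log^2(1/\eps)/\eps)}.
\end{equation}

\section{Algorithm approximation error analysis}\label{sec:analysis}

We turn $\opt$ into a candidate in two steps. \emph{Cutting} moves its masses onto the grid and makes its packings roomy. \emph{Halving} then fixes the multiplicities. Whenever we split a mass, the parts stay in the same state of each $p_i$, so we always have a packing into every marginal.

Entropy is concave, so it is minimized at a vertex of the polytope of couplings. This polytope is given by non-negativity and $mn$ equations. We may therefore take $\opt$ to have at most $mn$ nonzero masses, as is well known \cite{compton2023}.

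\subsection{Cutting}

\textbf{Procedure.} Treat each mass $x$ of $\opt$ as follows. If $x<2\tau$, discard it. Otherwise, cut off a first piece of size $\down{(1-1/K)x}$. Then, while the remainder $y$ is at least $2\tau$, cut off a piece of size $\down{y/2}$. Discard the last remainder. Let $Q'$ be the multiset of all pieces.

By (G1) and $K\ge4$, the first cut leaves a remainder in $[x/K,\,2x/K]$. Each later cut takes the remainder from $y$ into $[y/2,\,2y/3]$.

\begin{lemma}\label{lem:cut}
The packings of $Q'$ into $p_1,\dots,p_m$ are roomy. Moreover,
\[
H(Q')\le H(\opt)+\frac{2\log K+7}{K}\qquad\text{and}\qquad \mass(Q')\ge1-\frac1{KL}.
\]
\end{lemma}
\begin{proof}
Fix $t\in\G$. We claim that the pieces of $x$ of size at least $t$ have mass at most $x-\min\{t,x/K\}$. This is clear if there are no such pieces. Otherwise, look at the remainder just after the last such piece was cut off. If that piece was the first piece of $x$, the remainder is at least $x/K$. If not, the remainder is at least as large as the piece, and so at least $t$. This proves the claim.

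Now let $p_i(j)\ge Kt$. The masses $x$ of $\opt$ in this state sum to $p_i(j)$, so
\[
\sum_x\min\{t,x/K\}\ge\min\{t,\,p_i(j)/K\}=t .
\]
Summing the claim over these $x$ shows that the packings are roomy.

For the entropy we use \eqref{eq:split}. Since $h$ increases on $[0,1/2]$, the first cut of $x$ costs at most $x\,h(2/K)\le x(2\log K+1)/K$. A later cut costs at most the current remainder, so the later cuts together cost at most $(2x/K)\sum_{k\ge0}(2/3)^k=6x/K$. The masses $x$ sum to $1$, which gives the bound on $H(Q')$.

Finally, each $x$ loses less than $2\tau$, and $2mn\tau\le1/(KL)$ by \eqref{eq:L}.
\end{proof}

\subsection{Halving}

\textbf{Procedure.} Start from $Q'$ and visit the sizes $s\in\G$ from largest to smallest. Select fewer than $\lceil\delta/s\rceil$ of the current items of size $s$, so that the number not selected is a multiple of $\lceil\delta/s\rceil$. If $s\ge2\tau$, split each selected item into two halves, which are grid points by (G2). If $s<2\tau$, discard the selected items. Let $Q^*$ be the final multiset.

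\begin{lemma}\label{lem:halve}
$Q^*$ is a candidate, and its packings into $p_1,\dots,p_m$ are roomy. Moreover,
\[
H(Q^*)\le H(Q')+\frac1K\qquad\text{and}\qquad\mass(Q^*)\ge\mass(Q')-\frac1{KL}.
\]
\end{lemma}
\begin{proof}
The multiplicity of $s$ does not change after $s$ is visited, so $Q^*$ is a candidate. Splitting or discarding an item never increases the mass that a state holds in items of size at least $t$, so the packings stay roomy.

The items selected at size $s$ have mass at most $(\lceil\delta/s\rceil-1)s<\delta$. Halving costs one bit per unit of mass, so the entropy rises by at most $|\G|\,\delta=1/K$. By (G2), items are discarded at only $K$ sizes, so the lost mass is at most $K\delta=1/(KL)$.
\end{proof}

\subsection{Concluding the analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:halve} and~\ref{lem:pack}, Algorithm~\ref{alg:main} tries $Q^*$ and packs it into every $p_i$. By Lemmas~\ref{lem:cut} and~\ref{lem:halve}, the uncovered mass is $\lambda\le2/(KL)$. The function $\lambda\log(mn/\lambda)$ increases on $[0,1]$ because $mn\ge4$, so \eqref{eq:L} gives
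\[
\lambda\log\frac{mn}{\lambda}\le\frac{2}{KL}\log\frac{mnKL}{2}\le\frac2K .
\]
By Claim~\ref{claim:complete}, the coupling built from $Q^*$ has entropy at most
\[
H(\opt)+\frac{2\log K+7}{K}+\frac1K+\frac2K\le H(\opt)+\frac\eps2 .
\]
Comparing entropies that are accurate to within $\eps/4$ loses at most another $\eps/2$. The running time is \eqref{eq:time}.
\end{proof}

\section{Discussion}\label{sec:discuss}

The number of marginals enters the proof only through the product $mn$, which sets the depth $L$ of the grid. No error is paid per marginal, because every $p_i$ receives an exact packing of the same multiset.

The price of guessing the whole multiset is that the exponent of $n$ grows with $1/\eps$, so we do not recover the running time of \cite{wang2026}. On the other hand, our bound is $2^{\widetilde O(1/\eps)}$ when $mn\le\poly(1/\eps)$. It would be interesting to know whether $2^{\widetilde O(1/\eps)}$ times a fixed polynomial in the input length is possible for all inputs. Under the exponential time hypothesis, the power of $1/\eps$ in such a bound could not be lowered \cite{wang2026}.

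\begin{thebibliography}{99}

\bibitem{compton2025}
S.~Compton, ``Efficient $\eps$-approximate minimum-entropy couplings,'' arXiv:2509.19598, 2025.

\bibitem{wang2026}
H.~Wang, ``The approximation complexity of minimum-entropy and concave-cost couplings,'' arXiv:2612.12535, 2026.

\bibitem{kovacevic2015}
M.~Kova\v{c}evi\'c, I.~Stanojevi\'c, and V.~\v{S}enk, ``On the entropy of couplings,'' \emph{Information and Computation}, vol.~242, pp.~369--382, 2015.

\bibitem{kocaoglu2017}
M.~Kocaoglu, A.~Dimakis, S.~Vishwanath, and B.~Hassibi, ``Entropic causal inference,'' in \emph{Proc. AAAI}, 2017.

\bibitem{dewitt2022}
C.~Schroeder de Witt, S.~Sokota, J.~Z. Kolter, J.~Foerster, and M.~Strohmeier, ``Perfectly secure steganography using minimum entropy coupling,'' arXiv:2210.14889, 2022.

\bibitem{sokota2022}
S.~Sokota et al., ``Communicating via Markov decision processes,'' in \emph{Proc. ICML}, 2022, pp.~20314--20328.

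\bibitem{cicalese2019}
F.~Cicalese, L.~Gargano, and U.~Vaccaro, ``Minimum-entropy couplings and their applications,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~6, pp.~3436--3451, 2019.

\bibitem{li2021}
C.~T. Li, ``Efficient approximate minimum entropy coupling of multiple probability distributions,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~8, pp.~5259--5268, 2021.

\bibitem{rossi2019}
M.~Rossi, ``Greedy additive approximation algorithms for minimum-entropy coupling problem,'' in \emph{Proc. ISIT}, 2019, pp.~1127--1131.

\bibitem{compton2022}
S.~Compton, ``A tighter approximation guarantee for greedy minimum entropy coupling,'' in \emph{Proc. ISIT}, 2022, pp.~168--173.

\bibitem{compton2023}
S.~Compton, D.~Katz, B.~Qi, K.~Greenewald, and M.~Kocaoglu, ``Minimum-entropy coupling approximation guarantees beyond the majorization barrier,'' in \emph{Proc. AISTATS}, 2023, pp.~10445--10469.

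\bibitem{chekuri2005}
C.~Chekuri and S.~Khanna, ``A polynomial time approximation scheme for the multiple knapsack problem,'' \emph{SIAM J. Comput.}, vol.~35, no.~3, pp.~713--728, 2005.

\bibitem{hochbaum1988}
D.~S. Hochbaum and D.~B. Shmoys, ``A polynomial approximation scheme for scheduling on uniform processors: Using the dual approximation approach,'' \emph{SIAM J. Comput.}, vol.~17, no.~3, pp.~539--551, 1988.

\end{thebibliography}

\appendix[Finite-precision arithmetic]

Let $D$ be $K2^L$ times the product of the input denominators. Every item size and unused capacity is an integer multiple of $1/D$. All packings and couplings are therefore computed exactly, with numbers of polynomial length, and the output has exactly the given marginals.

Only the entropies are approximated. A coupling from Claim~\ref{claim:complete} is stored as a list of at most $2^L+mn$ nonzero masses. It suffices to evaluate $\phi$ at each of them to within $\eps/(4(2^L+mn))$, which takes time polynomial in $L$ and $\log D$.

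\end{document}
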